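\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\x}{\mathbf x}
\newcommand{\ch}{\mathrm{ch}}

\title{Counting ordinary lines in space over fields of zero or large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basit, Dvir, Saraf and Wolf showed that $n\ge 24$ points spanning $\CC^3$ determine at least $3n/2$ ordinary lines, unless $n-1$ of them are coplanar. Kroeker and Lund recently obtained a quadratic bound for sets that are not concentrated on a plane. We extend both results, the second with an unspecified constant, to all fields of sufficiently large characteristic $p$, and we find the exact range of $n$ in which this is possible. Our main theorem says that $n<9p$ points in three dimensional space, with at most $n-k$ on any plane, determine $\Omega(n\cdot\min\{k,\,9p-n\})$ ordinary lines. Both terms have the optimal order, and when $p\equiv1\pmod 3$ there are $9p$ non-coplanar points with no ordinary line. The bound $3n/2$ holds for $24\le n\le 9p-4$, and can fail for $n=9p-3$.
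\end{abstract}

\section{Introduction}

Throughout, $\FF$ is a field and $p$ is its characteristic, with the convention that $p=\infty$ in characteristic zero. For a finite set $\V$ in an affine or projective space over $\FF$ and $r\ge2$, we write $t_r(\V)$ for the number of lines containing exactly $r$ points of $\V$. The lines counted by $t_2(\V)$ are called {\em ordinary}.

By the Sylvester-Gallai theorem, every finite non-collinear subset of $\RR^2$ has an ordinary line. Over fields with enough roots of unity there are planar counterexamples.

\begin{example}[Fermat configuration]\label{eg:fermat}
Let $m\ge3$, and suppose that $\FF$ contains $m$ distinct $m^{th}$ roots of unity. Let $\Phi_m$ consist of the $3m$ points
\[ [0:1:-a],\qquad [-b:0:1],\qquad [1:-c:0],\qquad\text{where } a^m=b^m=c^m=1. \]
Three points, one of each kind, are collinear exactly when $abc=1$. Hence $t_2(\Phi_m)=0$.
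\end{example}

Kelly~\cite{kelly} proved that over $\CC$ every set without ordinary lines is planar. Basit, Dvir, Saraf and Wolf made this quantitative.

\begin{theorem}[Basit, Dvir, Saraf and Wolf~\cite{bdsw}]\label{th:bdsw}
A set of $n\ge24$ points in $\CC^3$, with at most $n-2$ on any plane, determines at least $\frac32n$ ordinary lines.
\end{theorem}

For sets that are far from planar, de Zeeuw~\cite{dz} proved a quadratic bound over $\RR$. The complex case was settled recently.

\begin{theorem}[Kroeker and Lund~\cite{kl}]\label{th:kl}
A set of $n$ points in $\CC^3$, with at most $\alpha n$ on any plane for some $\alpha<1$, determines at least $\min\{\frac1{40},\frac{1-\alpha}2\}n^2$ ordinary lines.
\end{theorem}

The proofs of Theorems~\ref{th:bdsw} and~\ref{th:kl} rescale vectors and estimate Hermitian inner products, so they are tied to $\CC$. A compactness argument carries the statements to characteristic $p$, but only when $p$ is extremely large in terms of $n$. Some relation between $n$ and $p$ is needed, as the following cone over $\Phi_3$ shows.

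\begin{example}[Cone over $\Phi_3$]\label{eg:cone}
Let $p\equiv1\pmod3$, and let $v_1,\dots,v_9\in\FF_p^3$ represent the points of $\Phi_3$. Let $\V$ consist of the $9p$ points $[v_i:t]$ of $\PP^3$ with $t\in\FF_p$. They lie on nine concurrent lines, and at most $3p$ of them are coplanar. For $i\ne j$ there is a third index $l$ with $v_l=\lambda v_i+\mu v_j$, and the line through $[v_i:s]$ and $[v_j:t]$ contains $[v_l:\lambda s+\mu t]$. Hence $t_2(\V)=0$. Deleting $j\le p-3$ points from one of the nine lines creates exactly $4pj$ ordinary lines. Some line of $\PP^2(\FF_p)$ misses $\Phi_3$, so the example can be placed in $\FF_p^3$.
\end{example}

We show that nothing goes wrong before this example appears.

\begin{theorem}\label{th:main}
There exist absolute constants $c>0$ and $p_0$ with the following property. Let $p_0\le p\le\infty$, and let $\V$ be a set of $n<9p$ points in $\FF^3$ with at most $n-k$ points on any plane. Then
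\[ t_2(\V)\ge c\,n\cdot\min\{k,\ 9p-n\}. \]
\end{theorem}

Neither term can be improved by more than a constant factor. A Fermat configuration together with $k$ points off its plane has at most $kn$ ordinary lines, and Example~\ref{eg:cone} accounts for the other term. In particular, for large $p\equiv 1\pmod 3$, the smallest counterexample to Kelly's theorem has exactly $9p$ points. A lower bound on $p$ is necessary, because of the $15$ points of $\PP^3(\FF_2)$.

We also determine how far Theorem~\ref{th:bdsw} extends with its constant unchanged.

\begin{theorem}\label{th:linear}
There exist absolute constants $p_0$ and $n_0$ with the following property. Let $p_0\le p\le\infty$, and let $\V$ be a set of $n$ points in $\FF^3$ with at most $n-2$ points on any plane.
\begin{enumerate}
\item If $24\le n\le 9p-4$, then $t_2(\V)\ge\frac32n$.
\item If $n_0\le n\le 9p-5$, then $t_2(\V)\ge 2n-6$.
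\end{enumerate}
\end{theorem}

By Example~\ref{eg:cone}, the first bound can fail for $n=9p-3$ and the second for $n=9p-4$. The value $2n-6$ is attained by a Fermat configuration and two points off its plane that are collinear with one of its points.

Both theorems follow from a bound for sets that are far from planar. The constant $4$ in it is optimal, again by Example~\ref{eg:cone}.

\begin{theorem}\label{th:spread}
For every $\epsilon>0$ there exist $c>0$ and $p_0$ with the following property. Let $p_0\le p\le\infty$, and let $\V$ be a set of $n<9p$ points in $\FF^3$ with at most $\frac23n$ points on any plane. Then
\[ t_2(\V)\ge\min\{\,cn^2,\ (4-\epsilon)\,p\,(9p-n)\,\}. \]
\end{theorem}

By generic projection over the algebraic closure, all three theorems hold in $\FF^d$ for every $d\ge3$. We do not compute $c$ or $p_0$. Over $\CC$ we obtain a different proof of a quadratic bound, but we do not improve the constant $1/40$; the best asymptotic constant there remains between $1/40$ and $1/12$ (see~\cite{kl}). For $p\equiv2\pmod3$ our theorems hold, but we do not know the optimal range of $n$.

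\paragraph{Organization:} Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelims} collects the tools that we borrow. In Section~\ref{sec:bundle} we prove three inequalities for planar sets in characteristic $p$. Section~\ref{sec:deduce} derives Theorems~\ref{th:main} and~\ref{th:linear} from Theorem~\ref{th:spread}. Section~\ref{sec:structure} studies sets with few ordinary lines, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{th:spread}.

\section{Proof overview}\label{sec:overview}

Suppose that $\V$ is far from planar and has $o(n^2)$ ordinary lines. Our aim is to show that $\V$ looks like Example~\ref{eg:cone}.

Like Kelly~\cite{kelly} and de Zeeuw~\cite{dz}, we begin by projecting from a point of $\V$. Over $\CC$ one would apply the inequality of Hirzebruch or Langer to the image. These inequalities fail in our range: Example~\ref{eg:cone} projects to four concurrent lines of $\PP^2(\FF_p)$. We use a weaker inequality (Lemma~\ref{le:general}), which is just strong enough for the roughly $9p/2$ points of the image. Summed over all centers of projection, it shows that a positive fraction of the triples of $\V$ span a copy of $\Phi_3$ or $\Phi_4$.

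These two configurations are projectively rigid. We can therefore choose homogeneous coordinates for the points so that one fixed linear equation has $\Omega(n^2)$ solutions. Freiman's theorem then gives two pieces of information: many pairs lie on lines with at least four points, and a positive fraction of $\V$ lies on $o(n)$ lines through a common point $u$. An incidence argument extends the second property to all of $\V$.

Now we project from $u$. This image has only $o(p)$ points, and so it satisfies a weighted form of Langer's inequality up to a negligible error (Lemma~\ref{le:weighted}). We combine this with an inequality inside each plane through $u$ (Lemma~\ref{le:concurrent}). The two are incompatible with the lines of four or more points, unless some planes contain more than $2p$ points. An optimization over these planes forces nine lines through $u$ with $(1+o(1))p$ points each, and then the ordinary lines can be counted directly.

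\section{Preliminaries}\label{sec:prelims}

Extending the field does not affect collinearity or coplanarity. From now on $\FF$ is algebraically closed, and we work in projective space.

\subsection{Counting lines}

The first lemma is the elementary count used in~\cite{bdsw}.

\begin{lemma}\label{le:trivial}
If exactly $k$ points of an $n$-point set $X$ lie off some hyperplane, then $t_2(X)\ge k(n-2k+1)$.
\end{lemma}
\begin{proof}
Each of the $k$ points is joined to the points on the hyperplane by $n-k$ distinct lines. At most $k-1$ of these contain a third point.
\end{proof}

\begin{theorem}[Lewko~\cite{lewko}]\label{th:lewko}
Any $m$ points and $l$ lines in $\FF^2$ have at most $3(ml)^{2/3}+m+l+2ml/p$ incidences.
\end{theorem}

For $m\le9p$ the last term is at most $18l$, so we have the usual Szemer\'edi-Trotter bound $O((ml)^{2/3}+m+l)$. A generic projection gives its standard consequence.

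\begin{corollary}\label{co:rich}
Let $n\le 9p$ and $j\ge2$. For any set of at most $n$ points in $\PP^2$ or $\PP^3$, the number of lines containing at least $j$ of them is $O(n^2/j^3+n/j)$.
\end{corollary}

\subsection{Small planar configurations}

\begin{lemma}\label{le:transfer}
If $p$ is large enough in terms of $s$, then every set of at most $s$ points in $\PP^3(\FF)$ has a copy in $\PP^3(\CC)$ with the same collinear triples and the same coplanar quadruples.
\end{lemma}
\begin{proof}
There are finitely many patterns, and the realizability of each is a first order sentence. A sentence that fails in $\CC$ fails in every algebraically closed field of zero or large characteristic.
\end{proof}

For a point $q$ of a planar set $X$, let $d_q(X)$ be the number of lines determined by $X$ that contain $q$. We need two results over $\CC$. The first is stated in the form given in~\cite{dzlanger}.

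\begin{theorem}[Langer~\cite{langer}]\label{th:langer}
If $X$ is a set of $s$ points in $\PP^2(\CC)$ with at most $2s/3$ on a line, then $\sum_q d_q(X)\ge s(s+3)/3$.
\end{theorem}

\begin{theorem}[Cohen~\cite{cohen}]\label{th:cohen}
Suppose that a finite non-collinear set in $\PP^2(\CC)$ lies on $m$ concurrent lines, one of which contains more than $m-2$ of its points, not counting the point of concurrency. Then the set has an ordinary line.
\end{theorem}

Call a planar set {\em $m$-split} if it has no ordinary lines and is partitioned by three lines, each containing exactly $m$ of its points.

\begin{lemma}\label{le:split}
Let $m\in\{3,4\}$ and $p>3$. The three lines of an $m$-split set in $\PP^2(\FF)$ are not concurrent, and the set is projectively equivalent to $\Phi_m$.
\end{lemma}
\begin{proof}
Remove the intersection points from the three lines. In suitable parameters, three points, one on each line, are collinear when $a+b+c=0$ if the lines are concurrent, and when $abc=1$ otherwise. Write either group additively, and let $X_1,X_2,X_3$ be the three sets of parameters. Then $X_1+b=-X_3$ for every $b\in X_2$. So the stabilizer of $X_1$ contains $X_2-X_2$, and the three sets are cosets of a subgroup of order $m$. The additive group of $\FF$ has no such subgroup. In the multiplicative group it consists of the $m^{th}$ roots of unity, and rescaling the coordinates gives $\Phi_m$.
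\end{proof}

From now on we write $f(d)=(d-1)(6-d)$.

\begin{lemma}\label{le:small}
Let $X\subset\PP^2(\CC)$ be a finite non-collinear set without ordinary lines. If $\sum_qf(d_q(X))>0$, then $X$ is $3$-split or $4$-split.
\end{lemma}
\begin{proof}
Let $s=|X|$ and $d_q=d_q(X)$. If $q$ is on a line with $r$ points, then $d_q\ge r+1$ by Theorem~\ref{th:cohen}, and so $s\ge r+2(d_q-1)\ge3r$. Thus $s\ge9$ and Theorem~\ref{th:langer} applies. Since $f$ is concave, the average of the $d_q$ is less than $6$. Hence $s\le14$, and all lines have three or four points.

If $s\le11$, all lines have three points. Then $s$ is odd and $6$ divides $s(s-1)$, so $s=9$. Each point off a given line is on exactly one line disjoint from it in $X$, so $X$ is $3$-split.

Let $s\ge12$. The number of four point lines through $q$ is $s-1-2d_q$, and $d_q\ge5$ whenever this number is positive. For $s=12$ the number is odd, so it equals $1$ for every $q$, and $X$ is $4$-split. For $s=13,14$ every $d_q$ is $5$ or $6$. Let $j\ge1$ be the number of points with $d_q=5$. Theorem~\ref{th:langer} gives $j\le8$ if $s=13$, and $j\le4$ if $s=14$.

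If $s=13$, these $j$ points are on two four point lines each, and the other points are on none. So each four point line meets four others, and $j=2t_4\ge10$, a contradiction.

If $s=14$, these $j$ points are on three four point lines each, and the other points are on one. So $4t_4=14+2j$, and $(j,t_4)$ is $(3,5)$ or $(1,4)$. In the first case the three points need at least $9-3=6$ four point lines. In the second, let $d_q=5$. The four other points on the two three point lines through $q$ must all lie on the only four point line missing $q$, which is impossible.
\end{proof}

\subsection{Additive structure}

A {\em coset progression} of rank $d$ in an abelian group is a set
\begin{equation}\label{eq:prog}
\Gamma=e_0+H+\Big\{\sum_{i=1}^d c_ie_i:\ c_i\in\mathbb Z,\ 0\le c_i<L_i\Big\},
\end{equation}
where $H$ is a finite subgroup and the $L_i$ are positive integers. The following combines the Balog-Szemer\'edi-Gowers theorem (see~\cite{tv}) with Freiman's theorem in the form due to Green and Ruzsa~\cite{gr}.

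\begin{theorem}\label{th:freiman}
For every $\gamma>0$ there is a $C$ with the following property. Let $A_1,A_2,A_3$ be subsets of an abelian group, each of size at most $n$, such that $a_1+a_2\in A_3$ for at least $\gamma n^2$ pairs in $A_1\times A_2$. Then some coset progression of rank at most $C$ and cardinality at most $Cn$ contains at least $n/C$ elements of $A_1$.
\end{theorem}

\section{The bundle of tangent vector fields}\label{sec:bundle}

The methods of this section come from the theory of line arrangements over $\CC$. We give proofs because we need to know exactly where the characteristic enters. For slopes and Harder-Narasimhan filtrations we refer to~\cite{hl}.

Let $X$ be a set of $N\ge2$ points in $\PP^2$, and put $b(X)=\sum_r(r-1)t_r(X)$. Give each $q\in X$ a positive integer weight $m_q$, and let $M$ be the total weight. For a line $\ell$ determined by $X$, let $M_\ell$ be its total weight, and put
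\begin{equation}\label{eq:phi}
h_\ell=\min\Big\{\tfrac12M_\ell,\ M_\ell-\max_{q\in\ell}m_q\Big\},\qquad \varphi_\ell=h_\ell(M_\ell-h_\ell).
\end{equation}
We regard each point $q$ as a linear form $\alpha_q$ in the variables $\x=(x_1,x_2,x_3)$ of the dual plane.

\begin{definition}[see Ziegler~\cite{ziegler}]
Let $D$ be the graded module of polynomial vectors $\theta=(\theta_1,\theta_2,\theta_3)$ such that $\alpha_q^{m_q}$ divides $\alpha_q(\theta_1,\theta_2,\theta_3)$ for all $q\in X$. Let $E$ be the associated sheaf on the dual plane, that is, the kernel of the map $\OO^3\to\bigoplus_q\OO/(\alpha_q^{m_q})$.
\end{definition}

The target of this map has no subsheaf of finite support, so $E$ is locally free. It has rank three, and $c_1(E)=-M$. The next lemma is the local-global formula of Abe, Terao and Wakefield~\cite{atw}.

\begin{lemma}\label{le:c2}
We have $c_2(E)\le\sum_\ell\varphi_\ell$. If all weights are $1$, then $c_2(E)=b(X)$.
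\end{lemma}
\begin{proof}
The cokernel of the map above is supported at the points dual to the lines $\ell$. Its length $\lambda_\ell$ at such a point depends only on the weighted set $X\cap\ell$. By additivity,
\[ 2\ch_2(E)=\sum_qm_q^2+2\sum_\ell\lambda_\ell. \]
The forms of $X\cap\ell$ involve only two variables, and reflexive graded modules in two variables are free. So the bundle of $X\cap\ell$ is $\OO\oplus\OO(-d_\ell)\oplus\OO(-d'_\ell)$, with $1\le d_\ell\le d'_\ell$ and $d_\ell+d'_\ell=M_\ell$. The same formula, applied to $X\cap \ell$, gives $2\lambda_\ell=M_\ell^2-2d_\ell d'_\ell-\sum_{q\in\ell}m_q^2$. Each pair of points lies on one line, so $2\ch_2(E)=M^2-2\sum d_\ell d'_\ell$. That is, $c_2(E)=\sum d_\ell d'_\ell$.

For $q\in X\cap\ell$, the module in two variables contains $\prod_{q'\in X\cap\ell,\,q'\ne q}\alpha_{q'}^{m_{q'}}$ times a nonzero constant vector killed by $\alpha_q$. Hence $d_\ell\le h_\ell$, and $d_\ell d'_\ell\le\varphi_\ell$. If all weights are $1$, this module contains the vector of the two variables, so $d_\ell=1$.
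\end{proof}

Bogomolov's inequality is well known to hold on $\PP^2$ in every characteristic. We use it in the following form.

\begin{lemma}\label{le:bogomolov}
Let $G$ be a torsion free sheaf on $\PP^2$ whose Harder-Narasimhan slopes, repeated according to rank, are $\mu_1\ge\dots\ge\mu_r$. Then $c_2(G)\ge\sum_{i<j}\mu_i\mu_j$.
\end{lemma}
\begin{proof}
The claim is that $2\ch_2(G)\le\sum\mu_i^2$. Refining the filtration, we may assume that $G$ is slope stable. Then $\mathrm{Hom}(G,G)=\FF$ and $\mathrm{Ext}^2(G,G)=\mathrm{Hom}(G,G(-3))^*=0$. By Riemann-Roch, $1\ge\chi(G,G)=r^2+2r\,\ch_2(G)-c_1(G)^2$, so $2\ch_2(G)\le c_1(G)^2/r$.
\end{proof}

The following consequence is analogous to a bound of du Plessis and Wall~\cite{dpw}.

\begin{corollary}\label{co:degree}
Let all weights be $1$. Then $b(X)\ge N-1+a(N-1-a)$, where either $a=(N-1)/2$, or $a<(N-1)/2$ and $D$ has an element of degree $a$ that is not a multiple of $\x$.
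\end{corollary}
\begin{proof}
The element $\x\in D$ defines a subbundle $\OO(-1)$ of $E$. The quotient $E_0$ is a rank two bundle with $c_1=-(N-1)$ and $c_2=b(X)-(N-1)$. Apply Lemma~\ref{le:bogomolov} to it. If $E_0$ is not semistable, its destabilizing subsheaf is $\OO(-a)$ with $a<(N-1)/2$. The corresponding section of $E_0(a)$ lifts to $E(a)$, because $H^1(\OO(a-1))=0$.
\end{proof}

Our first inequality uses the inflection curve of a vector field (see Pereira~\cite{pereira}).

\begin{lemma}\label{le:general}
Let $X$ be a set of $N\ge3$ points in $\PP^2$ with at most $2N/3$ on a line. Then $b(X)\ge a_0(N-a_0)$, where $a_0=\min\{N/3,\ p-1\}$.
\end{lemma}
\begin{proof}
Corollary~\ref{co:degree} gives $b(X)\ge a(N-a)$, so it suffices to show that $a\ge a_0$. Suppose that $\theta\in D$ has degree $a<a_0$ and is not a multiple of $\x$. Let $\partial=\sum\theta_i\,\partial/\partial x_i$, so that $\partial\x=\theta$. This derivation preserves each ideal $(\alpha_q)$. Hence every $\alpha_q$ divides $\det(\x,\theta,\partial\theta)$, which has degree $3a<N$ and must vanish. So $\partial\theta=g\x+h\theta$ with $g,h$ in the field $K=\FF(x_1,x_2,x_3)$.

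Let $\omega$ be the cross product $\x\times\theta$ divided by the greatest common divisor of its entries. Its degree $e$ is at most $a+1<p$. Since $\partial(\x\times\theta)=h\,\x\times\theta$, the space $K\omega$ is preserved by $\partial$. Let $T_j$ be the $j^{th}$ derivative of $\omega(\x+t\theta)$ with respect to $t$, at $t=0$. The chain rule and Euler's identity give
\[ \partial T_j=T_{j+1}+jh\,T_j+j(e-j+1)g\,T_{j-1}. \]
By induction, all $T_j$ lie in $K\omega$. Since $e<p$, Taylor's formula shows that $\omega(\x+t\theta)\times\omega(\x)=0$.

For a point $\xi$ with $\xi\times\theta(\xi)\ne0$, let $\ell_\xi$ be the line through $\xi$ and $\theta(\xi)$. Its coefficient vector is $\omega(\xi)$, and we have shown that all values of $\omega$ on $\ell_\xi$ are multiples of this vector. So two distinct lines $\ell_\xi$ meet at a zero of $\omega$. There are infinitely many such lines and finitely many zeros. Hence infinitely many of the lines pass through one point $\zeta$. The polynomial $\omega\cdot\zeta$ vanishes on all of them, and so it is zero. It follows that $\theta=F\zeta+F'\x$ for polynomials $F\ne0$ and $F'$. Every $\alpha_q$ with $\alpha_q(\zeta)\ne0$ divides $F$, and there are at least $N/3$ such $q$. This contradicts $\deg F=a<N/3$.
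\end{proof}

Over $\CC$, the second inequality goes back to Yoshinaga~\cite{yoshinaga} and Abe~\cite{abe}. For three lines over $\FF_p$ it is a form of Pollard's theorem~\cite{pollard}.

\begin{lemma}\label{le:concurrent}
Let $X$ be a set of $W$ points in $\PP^2$ occupying $k\ge2$ lines through a point $u\notin X$, with $w_1,\dots,w_k$ points on these lines. Let $b'$ be the sum of $|X\cap\ell|-1$ over the lines $\ell$ determined by $X$ that miss $u$. Put $h=\min\{W/2,\ W-\max w_i\}$. Then
\[ b'\ge a_0(W-a_0),\qquad\text{where } a_0=\min\{p,\ h-k/2\}. \]
\end{lemma}
\begin{proof}
We have $b(X\cup\{u\})=W+b'$, so Corollary~\ref{co:degree} gives $b'\ge a(W-a)$. It suffices to show that an element $\theta$ of the module of $X\cup\{u\}$, of degree $a<p$ and not a multiple of $\x$, has $a\ge h-k/2$.

Choose coordinates with $\alpha_u=x_3$. The points on the $i^{th}$ line are forms $\beta_i(x_1,x_2)+cx_3$, for $w_i$ values of $c$. Subtracting a multiple of $\x$, we may assume that $\theta_3=0$. Each of these $w_i$ forms then divides $\beta_i(\theta_1,\theta_2)$. Divide $\theta$ by the largest possible power of $x_3$, and set $x_3=0$. We obtain binary forms $(F_1,F_2)\ne(0,0)$, of a common degree at most $a$, such that $\beta_i^{w_i}$ divides $\beta_i(F_1,F_2)$ for all $i$.

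The Jacobian of $F_1,F_2$ is divisible by $\prod\beta_i^{w_i-1}$. If it is nonzero, then $2a\ge W-k$. If it is zero, then $a<p$ implies that $(F_1,F_2)$ is a single form times a constant vector. At most one $\beta_i$ kills that vector, so $a\ge W-\max w_i$.
\end{proof}

The third inequality is an approximate version of the weighted inequalities known over $\CC$ (see~\cite{langer,dbp}). Bounding gaps between slopes by differentiation is a standard device, used in characteristic $p$ in~\cite{langerp}.

\begin{lemma}\label{le:weighted}
Suppose that $M<p$, that every point has weight at most $M/3$, and that every line has weight at most $2M/3$. Then $\sum_\ell\varphi_\ell\ge M^2/3-N^2$.
\end{lemma}
\begin{proof}
Let $\mu_1\ge\mu_2\ge\mu_3$ be the slopes of $E$; their sum is $-M$. If consecutive slopes differ by at most $N$, then $\sum\mu_i^2\le M^2/3+2N^2$, and we are done by Lemmas~\ref{le:c2} and~\ref{le:bogomolov}. Otherwise, let $G\subset E$ be the step of the filtration at a gap larger than $N$. It has rank $j\in\{1,2\}$, and $c_1(G)>-jM/3$.

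For each $i$, the operator $(\prod_q\alpha_q)\,\partial/\partial x_i$ maps $D$ to itself and raises degrees by $N-1$. By the Leibniz rule it induces an $\OO$-linear map $G\to(E/G)(N-1)$, which is zero because of the gap. So the subspace of $\FF(x_1,x_2,x_3)^3$ spanned by $G$ is closed under partial derivatives, and so is its annihilator. One of the two is spanned by a single vector $g$ of coprime forms. The map $\det G\to\bigwedge^j\OO^3$ shows that $\deg g\le-c_1(G)<p$. Each $\partial g/\partial x_i$ is a polynomial multiple of $g$ of smaller degree, so it is zero. By Euler's identity, $g$ is constant.

Thus $G=E\cap(U\otimes\OO)$ for a $j$-dimensional subspace $U\subset\FF^3$, and $-c_1(G)$ is the total weight of the forms $\alpha_q$ that do not vanish on $U$. The forms that do vanish correspond to collinear points if $j=1$, and to at most one point if $j=2$. Hence $-c_1(G)\ge jM/3$, a contradiction.
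\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:linear}}\label{sec:deduce}

In this section we assume Theorem~\ref{th:spread}. Let $k_0$ be the number of points of $\V$ off a plane that contains as many of them as possible.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We have $k_0\ge k$. If $k_0\le n/3$, Lemma~\ref{le:trivial} gives $t_2(\V)\ge kn/3$. Otherwise apply Theorem~\ref{th:spread} with $\epsilon=1$, and note that $n\ge k$ and $3p>n/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
Take $c$ from Theorem~\ref{th:spread} with $\epsilon=1/10$, and let $n_0=\max\{24,2/c\}$. For $24\le n<n_0$ and large $p$, the first claim follows from Theorem~\ref{th:bdsw} and Lemma~\ref{le:transfer}. Let $n\ge n_0$. If $2\le k_0\le n/3$, then Lemma~\ref{le:trivial} gives
\[ t_2(\V)\ge 2n-6+(k_0-2)(n-2k_0-3)\ge2n-6\ge\tfrac32n. \]
Otherwise $t_2(\V)\ge\min\{2n,\ 3.9\,p(9p-n)\}$. Since $p>n/9$, this is at least $\frac32n$ when $9p-n\ge4$, and at least $2n$ when $9p-n\ge5$.
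\end{proof}

\section{Sets with few ordinary lines}\label{sec:structure}

Throughout this section we consider a sequence of fields $\FF$ and sets $\V\subset\PP^3(\FF)$ of size $n$ such that
\begin{equation}\label{eq:seq}
n\to\infty,\qquad n<9p,\qquad t_2(\V)=o(n^2),\qquad\text{and no plane contains more than $\tfrac23n$ points.}
\end{equation}
Asymptotic notation refers to this sequence, and we pass to subsequences freely. Note that $p\to\infty$. Call a point {\em typical} if it lies on at most $\sqrt{t_2(\V)}=o(n)$ ordinary lines. All but $o(n)$ points are typical.

\begin{lemma}\label{le:flats}
Every plane contains at most $(\frac12+o(1))n$ points of $\V$, and every line at most $(\frac14+o(1))n$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{le:trivial}, since at least $n/3$ points lie off any plane. Given a line with $w$ points, join these points to a typical point off the line. All but $o(n)$ of the joining lines contain a third point, so some plane contains $2w-o(n)$ points.
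\end{proof}

\begin{lemma}\label{le:planes}
There are $\Omega(n^3)$ planes that meet $\V$ in a projective copy of $\Phi_3$ or $\Phi_4$.
\end{lemma}
\begin{proof}
For $q\in\V$, let $X_q\subset\PP^2$ be the projection of $\V\setminus\{q\}$ from $q$. Let $N_q=|X_q|$, and let $y_q$ be the number of points of $X_q$ off a richest line. The lines determined by $X_q$ correspond to the planes $\pi\ni q$ spanned by $\V$. The line corresponding to $\pi$ has $d_q(\pi):=d_q(\V\cap\pi)$ points.

We first show that $y_q\ge\gamma n$ for at least $n/2$ points $q$, where $\gamma>0$ is a constant. By Corollary~\ref{co:rich} and dyadic summation, $O(n^2/K)$ ordered pairs lie on lines with between $K$ and $n/K$ points. Fix $K$ so that this is at most $n^2/100$. Then at most $n/10$ points are joined to more than $n/10$ others by such lines. Only $O(1)$ lines have more than $n/K$ points, so $O(1)$ points lie on two of them. Let $q$ be any remaining point. By Lemma~\ref{le:flats}, outside any given plane through $q$ there are at least $(\frac14-\frac1{10}-o(1))n$ points joined to $q$ by lines with fewer than $K$ points. So we may take $\gamma=1/(8K)$.

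Let $s$ be a large constant, and let $\sigma_q$ be the sum of $f(d_q(\pi))$ over the spanned planes $\pi\ni q$ with $|\V\cap\pi|\le s$. Since $f(d)\ge-d(d-1)$, we always have $\sigma_q\ge-n^2$. For typical $q$ we distinguish two cases.

{\bf Case 1} ($y_q<N_q/3$). By Lemma~\ref{le:trivial}, $t_2(X_q)\ge y_qN_q/3$. A plane with $d_q(\pi)=2$ contains an ordinary line of $\V$ that misses $q$, so $t_2(X_q)\le t_2(\V)$. Hence $y_qN_q=o(n^2)$. At most $2y_qN_q$ ordered pairs of $X_q$ are not contained in the richest line. Therefore $\sigma_q\ge-2y_qN_q-s^2=-o(n^2)$.

{\bf Case 2} ($y_q\ge N_q/3$). As $q$ is typical, $N_q\le(\frac12+o(1))n$, and so $p-1\ge(\frac29-o(1))N_q$. Lemma~\ref{le:general} gives
\[ \sum_{\pi\ni q}f(d_q(\pi))=6b(X_q)-N_q(N_q-1)\ge\Big(6\cdot\frac29\cdot\frac79-1-o(1)\Big)N_q^2=\Big(\frac1{27}-o(1)\Big)N_q^2. \]
Each term is at most $6$, and it is positive only if $d_q(\pi)\le5$. If such a plane has more than $s$ points, it contains a line through $q$ with at least $s/5$ other points. There are at most $5n/s$ such lines, each in at most $n$ spanned planes. Hence $\sigma_q\ge(\frac1{27}-o(1))N_q^2-30n^2/s$.

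The typical points with $y_q\ge\gamma n$ fall under Case 2. So $\sum_q\sigma_q\ge(\gamma^2/54-30/s-o(1))n^3$, which is $\Omega(n^3)$ for a suitable $s$. Exchanging the order of summation, we find $\Omega(n^3)$ spanned planes with at most $s$ points and $\sum_{q\in\V\cap\pi}f(d_q(\pi))>0$. At most $n\,t_2(\V)=o(n^3)$ of them contain an ordinary line. By Lemmas~\ref{le:transfer} and~\ref{le:small}, the others meet $\V$ in a $3$-split or $4$-split set. Lemma~\ref{le:split} completes the proof.
\end{proof}

\begin{lemma}\label{le:additive}
The following hold.
\begin{enumerate}
\item There are $\Omega(n^2)$ pairs of points of $\V$ on lines with at least four points.
\item There are a point $u\in\PP^3$ and a set $Q\subset\V\setminus\{u\}$ such that $Q$ lies on $o(n)$ lines through $u$, and every line misses $\Omega(n)$ points of $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Some $z\in\V$ lies in $\Omega(n^2)$ of the planes of Lemma~\ref{le:planes}. Fix a vector $v_z\in\FF^4$ representing $z$. For every $q\in\V\setminus\{z\}$ such that the line $zq$ has three or four points, choose a third point $q'\in\V$ on it. Let $v_q$ be the unique vector representing $q$ for which $v_q+v_z$ represents $q'$. Let $A_1$ be the set of these vectors $v_q$.

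In each of the planes, choose three points $q,r,s$ of $\V$ on a line missing $z$. Then $v_s=\lambda v_q+\mu v_r$ with $\lambda,\mu\ne0$. The pair $(\lambda,\mu)$ is a projective invariant of $(z,q,q',r,r',s,s')$. These seven points belong to a copy of $\Phi_3$ or $\Phi_4$, so the pair takes $O(1)$ values. One value therefore occurs for $\Omega(n^2)$ pairs $(q,r)$. Apply Theorem~\ref{th:freiman} with $A_2=\lambda^{-1}\mu A_1$ and $A_3=\lambda^{-1}A_1$. We obtain a set $A\subset A_1$ of size $\Omega(n)$ inside a coset progression $\Gamma$ as in~\eqref{eq:prog}, with $d=O(1)$ and $|\Gamma|=O(n)$. We may assume that $e_1,\dots,e_d$ are nonzero.

For the first claim, fix an integer $K$ with $K|A|\ge6\cdot2^d|\Gamma|$. Let $\Gamma'=H+\{\sum c_ie_i:0\le c_i<L_i/K\}$, so that $|\Gamma'|\ge|\Gamma|/K^d=\Omega(n)$. For nonzero $e\in\Gamma'$, the $K$ translates $A+je$, $0\le j<K$, lie in the progression obtained from $\Gamma$ by doubling each $L_i$. That progression has at most $K|A|/6$ elements. So for at least half of the pairs $(a,j)$, the vector $a+je$ lies in four or more of the translates. Thus at least $|A|/2$ elements $a\in A$ are accompanied by three other elements of $A$ of the form $a+ie$ with $0<|i|<K$. Distinct elements of $A$ represent distinct points, so these are four collinear points of $\V$. A given pair of elements of $A$ arises in this way from at most $2K$ vectors $e$. Summing over $e$ proves the claim.

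For the second claim, suppose first that $H\ne0$, and take a nonzero $e\in H$. Every coset of $\FF e$ that meets $\Gamma$ contains at least $p$ of its elements. If $H=0$, then some $L_i$ is at least $|A|^{1/d}$. We take $e=e_i$, and every such coset contains at least $\min\{L_i,p\}$ elements. In both cases $A$, and also $A+v_z$, meets only $o(n)$ cosets of $\FF e$. Let $u$ be the point represented by $e$, and let $Q=\{q,q':v_q\in A\}\setminus\{u\}$. Then $Q$ lies on $o(n)$ lines through $u$. Moreover, $\Omega(n)$ lines through $z$ contain at least two points of $Q$ each. Any line misses a point of $Q$ on all but at most one of them.
\end{proof}

From now on we fix this point $u$. A {\em column} is a line through $u$ containing a point of $\V\setminus\{u\}$.

\begin{lemma}\label{le:columns}
There are $o(n)$ columns.
\end{lemma}
\begin{proof}
Suppose that there are $\Omega(n)$ columns along a subsequence. Choose one point of $\V\setminus\{u\}$ on each column, and call the resulting set $Z$. We will prove the following.
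\begin{quote}
$(*)$ If $Q$ is any set with the properties in Lemma~\ref{le:additive}(2), then some plane contains all but $o(n)$ points of $Q\cup Z$, and passes through $u$.
\end{quote}
This suffices. Indeed, let $\pi$ be the plane given by $(*)$. Then $\V\setminus\pi$ lies on $o(n)$ columns, so $(*)$ also applies to $Q\cup(\V\setminus\pi)$ and gives a plane $\pi'$. Both planes contain all but $o(n)$ points of $Q$, and no line does, so $\pi'=\pi$. Hence $|\V\setminus\pi|=o(n)$, contrary to~\eqref{eq:seq}.

To prove $(*)$, write the number of columns meeting $Q$ as $\delta^5n$. Then $\delta\to0$ and $\delta\ge n^{-1/5}$. For a column $L$, put $n_L=|Q\cap L|$. After discarding at most $\delta^2n$ points, we may assume that $n_L\ge\delta^{-3}$ whenever $n_L>0$. Call a plane through $u$ {\em rich} if it contains more than $\delta^2n$ points of $Z$. We claim that all but $o(n^2)$ pairs $(q,z)\in Q\times Z$ lie in a rich plane. Let $L$ denote the column of $q$. At most $n$ pairs have $z\in L$, and we ignore them. Every other pair outside the rich planes is of one of three kinds.

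First, suppose that at least half of the lines from $z$ to $Q\cap L$ are ordinary. This accounts for $O(t_2(\V))$ pairs. For every other pair, the plane spanned by $L$ and $z$ contains at least $n_L/2$ points of $\V$ off $L$. So it is one of at most $2n/n_L$ planes through $L$.

Second, suppose that it is one of these planes, and contains fewer than $\delta n_L$ points of $Z$. There are at most $2\delta n$ such $z$ for each $q$.

Third, suppose that the plane contains between $\delta n_L$ and $\delta^2n$ points of $Z$. Project from $u$, so that columns become points and planes through $u$ become lines. For powers of two $w$ and $j$, let $B_w$ be the set of columns with $w\le n_L<2w$. Let $\Pi_j$ be the set of planes through $u$ with at least $j$ and fewer than $2j$ points of $Z$. We have $\sum_w w|B_w|\le n$, and $|\Pi_j|=O(n^2/j^3+n/j)$ by Corollary~\ref{co:rich}. Each incidence between $B_w$ and $\Pi_j$ accounts for at most $4wj$ pairs. By Theorem~\ref{th:lewko}, the number of these pairs is
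\[ O\Big(\frac{n^2w^{1/3}}{j}+\frac{n^2w}{j^2}+n^{4/3}(wj)^{1/3}+nw+jw|B_w|\Big). \]
We sum over $w\ge\delta^{-3}/2$ and $\delta w/2\le j\le\delta^2n$. Each of the five terms contributes $O(\delta n^2)$, which proves the claim.

By Corollary~\ref{co:rich} there are $O(\delta^{-2})$ rich planes. So only $O(\delta^{-4})=o(n)$ points of $Z$ lie in two of them. It follows that all but $o(n)$ points of $Z$ lie in a rich plane that contains all but $o(n)$ points of $Q$. Such a plane exists because $|Z|=\Omega(n)$, and it is unique because every line misses $\Omega(n)$ points of $Q$. This proves $(*)$.
\end{proof}

\section{Proof of Theorem~\ref{th:spread}}\label{sec:proof}

We continue with a sequence satisfying~\eqref{eq:seq}. For a column $L$, let $w_L$ be the number of points of $\V\setminus\{u\}$ on it.

\begin{lemma}\label{le:nine}
Along a subsequence, $p$ is finite, $n=(9+o(1))p$, and there are nine columns with $w_L=(1+o(1))p$. The plane through any two of the nine contains exactly one other.
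\end{lemma}
\begin{proof}
In this proof $\pi$ ranges over the planes containing at least two columns. Let $k_\pi$ be the number of columns in $\pi$, and put
\[ W_\pi=\sum_{L\subset\pi}w_L,\qquad S_\pi=\sum_{L\subset\pi}w_L^2,\qquad S=\sum_Lw_L^2. \]
Define $h_\pi$ and $\varphi_\pi$ by~\eqref{eq:phi}, for the projection from $u$ with the weights $w_L$. Any two columns lie in exactly one plane. Together with Lemma~\ref{le:columns}, this gives
\begin{equation}\label{eq:sums}
\sum_\pi(W_\pi^2-S_\pi)=n^2-S+O(n),\qquad \sum_\pi k_\pi W_\pi\le2\sum_\pi(k_\pi-1)W_\pi=o(n^2).
\end{equation}

Apply Lemma~\ref{le:weighted} to this projection, with the weights $\lceil w_L/10\rceil$. The total weight is $n/10+o(n)<p$, and the other hypotheses follow from Lemma~\ref{le:flats}. Replacing each $w_L$ by $10\lceil w_L/10\rceil$ changes $\varphi_\pi$ by $O(k_\pi W_\pi)$. Hence $\sum\varphi_\pi\ge n^2/3-o(n^2)$. Setting $e_\pi=3\varphi_\pi-(W_\pi^2-S_\pi)$, we obtain
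\begin{equation}\label{eq:global}
\sum_\pi e_\pi\ge S-o(n^2).
\end{equation}

Now consider the lines determined by $\V$ that lie in $\pi$ and miss $u$, and let $r$ denote the number of points on such a line. Let $\tau_\pi$ be the number of them that are ordinary. Let $b'_\pi$ be the sum of $r-1$ over all of them, and $\Lambda_\pi$ the sum of $(r-1)(r-3)$ over those with $r\ge4$. Counting ordered pairs in different columns gives
\begin{equation}\label{eq:pairs}
W_\pi^2-S_\pi=3b'_\pi-\tau_\pi+\Lambda_\pi.
\end{equation}
Call $\pi$ {\em large} if $h_\pi>p$. A large plane has $W_\pi>2p$ and $W_\pi^2-S_\pi\ge W_\pi h_\pi>2p^2$, so there are $O(1)$ large planes. For any other plane, Lemma~\ref{le:concurrent} gives $b'_\pi\ge\varphi_\pi-k_\pi W_\pi$, and so $e_\pi\le\tau_\pi-\Lambda_\pi+3k_\pi W_\pi$. Since always $\varphi_\pi\le W_\pi^2/4$, we deduce from~\eqref{eq:sums} and~\eqref{eq:global} that
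\begin{equation}\label{eq:key}
S+\sum_{\pi\text{ not large}}\Lambda_\pi\ \le\sum_{\pi\text{ large}}\Big(S_\pi-\frac{W_\pi^2}4\Big)+o(n^2).
\end{equation}

The number of pairs on lines with at least four points is $O(n+S+\sum_\pi\Lambda_\pi)$. So by Lemma~\ref{le:additive}(1) and~\eqref{eq:key}, there must be a large plane. In particular $p$ is finite and $n>2p$. The left side of~\eqref{eq:key} is nonnegative and $W_\pi^2/4>p^2$ for large $\pi$, so we also get $S=\Omega(n^2)$.

Let $\pi$ be large. Lemma~\ref{le:concurrent} gives $b'_\pi\ge p(W_\pi-p)-o(n^2)$. Also $b'_\pi\ge w_L(W_\pi-w_L)$ for each column $L\subset\pi$, as we see by counting only the lines through the points of $L$. By~\eqref{eq:pairs},
\begin{equation}\label{eq:local}
S_\pi\le W_\pi^2-3y(W_\pi-y)+o(n^2)\qquad\text{for $y=p$, and for $y=w_L$ with $L\subset\pi$.}
\end{equation}

Call a column {\em shared} if it lies in two or more large planes. There are $O(1)$ of these. Pass to a subsequence along which the incidence pattern of the large planes and shared columns is constant. Divide numbers of points by $p$, and sums of squares by $p^2$. We may assume that the following converge: $n$, $S$, the sizes of the shared columns and, for each large plane, $W_\pi$, $S_\pi$ and the size of its largest column. For the rest of the proof these symbols denote the limits. Thus $p=1$, $n\le9$, $S>0$, and the error terms disappear.

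Fix a large plane, write $W=W_\pi\ge2$, and let $w$ be the size of its largest column. Then $W-w\ge1$. By~\eqref{eq:local}, $3w(W-w)\le W^2-w^2$, so $w\le W/2$. We also have $S_\pi\le W^2/3$. This follows from $S_\pi\le wW$ if $w\le W/3$, and from~\eqref{eq:local} otherwise. Put $g_\pi=1-W^2/(4S_\pi)$ if $S_\pi>W^2/4$, and $g_\pi=0$ otherwise. Every positive $y$ in~\eqref{eq:local} is at most $W/2$, and we get
\begin{equation}\label{eq:g}
g_\pi\le\frac14,\qquad g_\pi\le\frac{3(W-2y)^2}{4(W^2-3yW+3y^2)}\le\frac{W-2y}{4y}.
\end{equation}
The last step follows from $(W-3y)^2\ge0$.

For a column $L$, let $G_L$ be the sum of $g_\pi$ over the large planes containing $L$. Suppose that $G_L\ge1$. Then $L$ lies in $j\ge4$ planes with $g_\pi>0$, so it is shared. Let $y=\max\{1,w_L\}$. These planes are disjoint off $L$, so by~\eqref{eq:g},
\[ 9\ge n\ge w_L+\sum_{\pi\supset L,\ g_\pi>0}(W_\pi-w_L)\ge w_L+j(2y-w_L)+4yG_L\ge12y-3w_L\ge9y\ge9. \]
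Equality holds throughout. Hence $n=9$, $w_L=G_L=1$ and $j=4$, and each of the four planes has $g_\pi=1/4$ and $W_\pi=S_\pi=3$. Call such a column {\em full}.

By~\eqref{eq:key}, $S\le\sum_{\pi\text{ large}}g_\pi S_\pi$. Each $w_L^2$ has coefficient $1$ on the left and $G_L\le1$ on the right, and $G_L$ takes finitely many values. So the columns that are not full contribute nothing to $S$ in the limit. As $S>0$, a full column exists. Each of its four planes has $S_\pi=3$, and so contains exactly two other full columns. This gives nine full columns, and $n=9$ leaves no room for more. The same reasoning applies to each of the nine, which proves the lemma.
\end{proof}

It remains to count ordinary lines in this configuration.

\begin{proof}[Proof of Theorem~\ref{th:spread}]
Suppose that the theorem fails for some $\epsilon>0$. Then there is a sequence of sets satisfying its hypotheses, with $p\to\infty$, $t_2(\V)/n^2\to0$ and
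\begin{equation}\label{eq:false}
t_2(\V)<(4-\epsilon)\,p\,(9p-n).
\end{equation}
If $n$ were bounded along a subsequence, we would eventually have $t_2(\V)=0$, contrary to Kelly's theorem and Lemma~\ref{le:transfer}. So~\eqref{eq:seq} holds, and Lemma~\ref{le:nine} applies.

Let $\V_0$ be the set of points of $\V\setminus\{u\}$ on the nine columns, and let $x=n-|\V_0|$. The nine columns span twelve planes, and each column lies in four of them. Consider one of these planes, with $W=(3+o(1))p$ points of $\V_0$. Lemma~\ref{le:concurrent} applies to these points with $a_0=p$, and the squares of the three column sizes add up to at least $W^2/3$. By~\eqref{eq:pairs}, applied to $\V_0$, the number of ordinary lines of $\V_0$ that lie in this plane and miss $u$ is at least
\[ 3p(W-p)-\tfrac23W^2=\tfrac13(3p-W)(2W-3p). \]
It is therefore at least $(1-o(1))\,p\,\max\{3p-W,\,0\}$. The twelve values of $3p-W$ add up to $4(9p-n+x)$. So $\V_0$ has at least $(4-o(1))\,p\,(9p-n+x)$ ordinary lines missing $u$.

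We now restore the other $x$ points. The point $u$ lies on none of these lines. Any other point of $\V\setminus\V_0$ lies in at most two of the twelve planes. Otherwise, three planes through it would partition the nine columns, and the projection of $\V_0$ from $u$ would be $3$-split by concurrent lines, contrary to Lemma~\ref{le:split}. Within one plane, the point lies on at most $W/2$ ordinary lines of $\V_0$. Therefore
\[ t_2(\V)\ge(4-o(1))\,p\,(9p-n+x)-(3+o(1))\,px\ge(4-o(1))\,p\,(9p-n), \]
which contradicts~\eqref{eq:false}.
\end{proof}

\end{document}
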